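\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions on the map}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}

\title[Optimal rates for invariant densities]{Optimal rates for the rigorous computation of invariant densities of piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how accurately the invariant density of a piecewise expanding interval map can be certified from $n$ evaluations of the map. The framework of Galatolo, Monge, Nisoli and Poloni gives an error $O(\log n/n)$. We show that for piecewise $C^{r+1}$ maps the exact order is $n^{-r}\sqrt{\log n}$ in $L^p$, $1\le p<\infty$, and $n^{-r}\log n$ in $L^\infty$. We assume only that the slope is larger than one and that the invariant density is unique.

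The upper bounds are attained by a coarse-fine algorithm using $O(n)$ operations. The lower bounds hold at every single map. For $r=1$ the optimal order is also attained by the Ulam method, once $O(\log n)$ nodes are added to the uniform grid.
\end{abstract}

\maketitle

\section{Introduction}

The long-time statistics of a piecewise expanding map are described by its invariant density $u$. This density is rarely known in closed form, and computer-aided proofs need an approximation of it together with a guaranteed bound on the error. It is natural to ask how small this bound can be made with a given amount of work.

\paragraph{\textbf{Known estimates of the approximation error.}}
Li \cite{Li} proved the convergence of the Ulam method. With $n$ cells its $L^1$ error is $O(\log n/n)$ (see \cite{Ke,KMY}), and Bose and Murray \cite{BM} showed by example that it can be this large. Explicit bounds were obtained in \cite{Liv,GN}.

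Galatolo, Monge, Nisoli and Poloni \cite[Theorem 3.4]{GMNP} placed these bounds in a general framework. If $L$ is the transfer operator and $u_h$ is a fixed point, up to an error $\varepsilon$, of a discretization of mesh $h=1/n$, they prove
\begin{equation}\label{old}
\norm{u-u_h}\le\Big(\sum_{k\ge0}C_k\Big)\big(2Kh(1+\norm L)\norm u_s+\varepsilon\big).
\end{equation}
Here $\norm\cdot_s$ is a strong seminorm, $K$ depends on the projection, and $C_k$ bounds the $k$-th power of the discretized operator on functions of zero average. Under a one step Lasota--Yorke inequality and exponential mixing, $\sum C_k=O(\log n)$ \cite[proof of Theorem 3.11]{GMNP}. Their coarse-fine strategy estimates the $C_k$ on a coarser grid.

Recent work extends the order $\log n/n$ to nonautonomous systems \cite{GLN}, and the certification to resolvents, spectra and diffusion coefficients \cite{Ni,LNG}. Faster schemes are known for smooth densities \cite{AJ} and for full-branch maps \cite{W}. For general non-Markov maps, whose densities may have infinitely many jumps, we know of no earlier rate better than $\log n/n$, and of no lower bound valid for all algorithms.

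\paragraph{\textbf{The optimal rate and the present paper.}}
For an integer $r\ge1$ put
\[
\omega_p(n)=n^{-r}\sqrt{\log n}\quad(1\le p<\infty),\qquad \omega_\infty(n)=n^{-r}\log n .
\]
The class of maps and the model of computation are specified in Section \ref{sec:setting}.

\begin{theorem}\label{main}
Let $T$ be a piecewise $C^{r+1}$ map of $[0,1]$ with $\inf|T'|>1$ and a unique invariant density $u$, and let $1\le p\le\infty$.
\begin{enumerate}
\item An algorithm using $O(n)$ evaluations of $T$ and $O(n)$ arithmetic operations approximates $u$ with a certified $L^p$ error $O(\omega_p(n))$.
\item There is $c=c(T)>0$ such that, for all large $n$, no algorithm can certify an $L^p$ error smaller than $c\,\omega_p(n)$ from $n$ evaluations of $T$.
\item On the uniform grid of $n$ cells with $O(\log n)$ explicit nodes added, the Ulam method has a certified error $O(\sqrt{\log n}/n)$ in $L^p$ for $p<\infty$, and $O(\log n/n)$ in $L^\infty$. For full-branch maps no node has to be added.
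\end{enumerate}
\end{theorem}

The logarithm in \eqref{old} comes from applying the triangle inequality to about $\log n$ iterates of the residual. We group the inverse branches of all the iterates by their rate of expansion instead of by time. Each group moves the residual to a different length scale, so the groups are almost orthogonal, and only the square root of their number appears. A factor $\sqrt{\log}$ is known in a different problem, the dependence of averages on a parameter \cite{dLS}.

\paragraph{\textbf{Structure of the paper and main results.}}
Section \ref{sec:setting} fixes the setting and counts inverse branches. Section \ref{sec:error} proves the a posteriori estimate which replaces \eqref{old} (Theorem \ref{thm:res}). Section \ref{sec:coarse} bounds the only mixing constant in this estimate by one coarse computation. Parts (3), (1) and (2) of Theorem \ref{main} are proved in Sections \ref{sec:ulam}, \ref{sec:poly} and \ref{sec:lower} respectively. Section \ref{sec:final} discusses the scope of the results.

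\begin{notation}
We write $\norm\cdot_p$ for the norm of $L^p[0,1]$, $\Var$ for the essential variation on $[0,1]$, and $|Y|$ for the length of an interval $Y$. The space $BV_0$ consists of the functions of bounded variation with zero integral. It is normed by $\Var$, and $\norm f_\infty\le\Var f$ on it.
\end{notation}

\section{The setting}\label{sec:setting}

Fix an integer $r\ge1$, points $0=c_0<\dots<c_b=1$ and numbers $1<\lambda<\Lambda$. Let $\Delta_i=(c_{i-1},c_i)$.

\begin{assumptions}\label{ass}
The map $T:[0,1]\to[0,1]$ has the following properties.
\begin{enumerate}
\item $T|_{\Delta_i}$ extends to a $C^{r+1}$ map $T_i$ on $\overline{\Delta_i}$, with $|T_i'|>\lambda$ and $|T_i^{(j)}|<\Lambda$ for $1\le j\le r+1$.
\item $T$ has only one invariant probability density $u$.
\end{enumerate}
\end{assumptions}

\begin{definition}\label{def:alg}
An \textbf{evaluation} returns a value $T_i^{(j)}(x)$, $0\le j\le r+1$, or a preimage $x=T_i^{-1}(y)$. In both cases we call $x$ the sampled point. A \textbf{certifying algorithm} knows $r,c_i,\lambda,\Lambda$, accesses $T$ by evaluations, which may be chosen adaptively, and uses exact real arithmetic and comparisons. For every $T$ satisfying Assumptions \ref{ass} it returns a function $v$ and a number which is at least $\norm{u-v}_p$.
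\end{definition}

A \textbf{cylinder} of order $k$ is a nonempty interval $Z=\bigcap_{j<k}T^{-j}\Delta_{i_j}$, labelled with its order. The cylinder of order $0$ is $(0,1)$. Cylinders form a tree, the children of $Z$ being the cylinders of order $k+1$ contained in it. We set
\[
y_Z=(T^k|_Z)^{-1},\qquad d(Z)=\inf_Z|(T^k)'|,\qquad L_Zf=(f\circ y_Z)\,|y_Z'|\,1_{T^kZ}.
\]
The power $L^k$ of the transfer operator is the sum of the $L_Z$ of order $k$, and $LL_Z$ is the sum of the $L_{Z'}$ over the children $Z'$ of $Z$.

Let $m_0$ be the least integer with $\lambda^{m_0}>2$, and $\delta_0$ the least length of a cylinder of order $m_0$. Unless we say otherwise, $C$ denotes constants computable from $r,b,\lambda,\Lambda,\delta_0$ and the Lebesgue exponents in use.

We recall some classical facts \cite{LY,HK}. With $\alpha=2^{1/m_0}/\lambda<1$, there are constants $A,B\ge1$ of this kind such that
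\begin{equation}\label{LY}
\Var(L^kf)\le A\alpha^k\Var f+B\norm f_1\qquad(k\ge0).
\end{equation}
Hence a fixed point $f\in L^1$ satisfies $\Var f\le B\norm f_1$. Also $L^k1\le1+B$, so $L^k$ has norm at most $1+B$ on every $L^p$. The operator $L$ is quasi-compact on $BV$ with spectral radius $1$. The positive and negative parts of a fixed point are fixed, so by uniqueness of $u$ the number $1$ is not in the spectrum of $L|_{BV_0}$. We put
\[
\Gamma=\norm{(I-L)^{-1}}_{BV_0\to BV_0}.
\]
The usual distortion estimates state that, on a cylinder $Z$ of order $k$ and for $1\le j\le r+1$,
\begin{equation}\label{dist}
|y_Z^{(j)}|\le C|y_Z'|,\qquad |(T^k)^{(j)}|\le C\,d(Z)^j .
\end{equation}
They follow by induction on $j$, writing $\log|y_Z'|$ as a sum along the backward orbit.

A child $Z'$ of $Z$ satisfies $\lambda d(Z)\le d(Z')\le Cd(Z)$. Therefore each of the families
\[
\mathcal G_j=\{Z:\lambda^j\le d(Z)<\lambda^{j+1}\},\qquad
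\mathcal F_R=\{Z:d(Z)\ge R>d(\text{parent of }Z)\}
\]
consists of disjoint intervals. For $R>1$, the family $\mathcal F_R$ covers $[0,1]$ up to a finite set.

\begin{definition}
The \textbf{postcritical sets} are $\cC_0=\{0,1\}$ and
\[
\cC_{k+1}=\cC_k\cup\bigcup_iT_i\big((\cC_k\cap\Delta_i)\cup\partial\Delta_i\big).
\]
\end{definition}

We have $\#\cC_k\le2+2bk$, and the endpoints of $T^kZ$ lie in $\cC_k$ when $Z$ has order $k$. A component of $[0,1]\setminus\cC_{k+1}$ is either disjoint from $T\Delta_i$, or contained in it with a preimage which avoids $\cC_k$. It is well known that the jumps of $u$ lie on these sets (see \cite{Ba}), and we shall put them in our grids.

The next lemma is a counting version of the growth lemmas of hyperbolic dynamics (see \cite{Ch}).

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item At most $CR$ cylinders satisfy $d(Z)\le R$.
\item For every interval $I_0$ there is $c_*>0$ with the following property. For all small $h$ there are a cylinder $U$ of order $m_0$ and at least $c_*/h$ disjoint cylinders $J\subset I_0$, of order at least $m_0$, such that an iterate $T^{k_J}$ maps $J$ diffeomorphically onto $U$ with $c_*/h\le|(T^{k_J})'|\le C/h$.
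\end{enumerate}
\end{lemma}

\begin{proof}
Every cylinder lies fewer than $m_0$ steps below one whose order is a multiple of $m_0$, and this correspondence is at most $m_0b^{m_0}$ to one. So we may replace $T$ by $T^{m_0}$ and assume $m_0=1$, $\lambda>2$.

Call \emph{full} the cylinder of order $0$, and every cylinder $Z$ of order $k+1$ for which $T^kZ$ is one of the $\Delta_i$. By \eqref{dist}, a full cylinder has length at least $1/(Cd(Z))$. Each $\mathcal G_j$ is disjoint, so at most $CR$ full cylinders have $d(Z)\le R$. Since the image of a cylinder is an interval, at most two of its children are not full. Hence the number of cylinders with $d(Z)\le R$ whose nearest full ancestor is $s\ge0$ steps above them is at most
\begin{equation}\label{anc}
CR\,(2/\lambda)^s .
\end{equation}
Summing over $s$ proves (1).

Now let $R=1/h$. The members of $\mathcal F_R$ have length at most $h$ and $d(Z)\le CR$. At least $|I_0|R/2$ of them meet the middle half of $I_0$. By \eqref{anc} there is $s_1$, independent of $R$, such that at least $|I_0|R/4$ of these have their nearest full ancestor within $s_1$ steps. This gives at least $2^{-s_1-3}|I_0|R$ distinct full cylinders with $C^{-s_1}R\le d\le CR$. They lie in $I_0$ if $h$ is small. They belong to a bounded number of families $\mathcal G_j$, and there are $b$ possible images $\Delta_i$. The pigeonhole principle and \eqref{dist} give (2).
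\end{proof}

\section{Error estimation from the residual}\label{sec:error}

For $w\in BV_0$ let $W(x)=\int_0^xw$. For $0<h\le1/2$ and $2<q\le\infty$ define
\[
\cE_{h,q}(w)=\norm w_q+h\Var w+h^{-1}\norm W_2 .
\]
This quantity is of order $\varepsilon$ when $w$ oscillates with amplitude $\varepsilon$ and wavelength $h$.

\begin{theorem}\label{thm:res}
Let $2\le p<q\le\infty$ and $0<h\le1/2$. For every $w\in BV_0$,
\[
\norm{(I-L)^{-1}w}_p\le C\big(\sqrt{\log(1/h)}+\Gamma\big)\,\cE_{h,q}(w).
\]
In particular, every $v\in BV$ with $\int v=1$ satisfies
\[
\norm{u-v}_1\le\norm{u-v}_p\le C\big(\sqrt{\log(1/h)}+\Gamma\big)\,\cE_{h,q}(Lv-v).
\]
\end{theorem}

The proof uses two lemmas. The first is the classical logarithmic bound.

\begin{lemma}\label{lem:log}
For $f\in BV_0$, $1\le p\le\infty$ and $0<\tau\le1/2$,
\[
\norm{(I-L)^{-1}f}_p\le C\big(\log(1/\tau)+\Gamma\big)\big(\norm f_p+\tau\Var f\big).
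\]
\end{lemma}

\begin{proof}
Take the least $k$ with $\alpha^k\le\tau$ and write $(I-L)^{-1}f=\sum_{j<k}L^jf+(I-L)^{-1}L^kf$. The sum has norm at most $k(1+B)\norm f_p$. By \eqref{LY}, the last term has variation at most $\Gamma(A\tau\Var f+B\norm f_1)$.
\end{proof}

Let $\E_i$ be the operator of averaging on the dyadic intervals of length $2^{-i}$. Put $D_0=\E_0$ and $D_i=\E_i-\E_{i-1}$ for $i\ge1$. The second lemma says that branches with expansion $R$ move $w$ to the scale $Rh$.

\begin{lemma}\label{lem:scale}
Let $p,q,h,w$ be as in Theorem \ref{thm:res} and let $1\le R\le\lambda/h$. Let $\mathcal F$ be a family of at most $\kappa R$ disjoint cylinders with $d(Z)\ge R$, where $\kappa\ge1$, and let $S=\sum_{Z\in\mathcal F}L_Z$. Then for all $i\ge0$
\[
\norm{D_iSw}_p\le C\min(t,1/t)^\beta\,\cE_{h,q}(w),\qquad t=\frac{2^{-i}}{Rh},
\]
where $\beta=\beta(p,q)>0$ and $C$ also depends on $\kappa$.
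\end{lemma}

\begin{proof}
Write $\cE=\cE_{h,q}(w)$ and $\delta=2^{-i}$. The norm of $S$ is at most $1$ on $L^1$ and at most $\kappa$ on $L^\infty$. So $\norm{D_iSw}_q\le2\kappa\cE$, and by H\"older's inequality it is enough to prove
\begin{equation}\label{L1}
\norm{D_iSw}_1\le C\min(t,1/t)^{1/2}\cE .
\end{equation}

\emph{Large scales.} For an interval $Y$, let $Y^*$ be the set of its points within distance $h$ of $\partial Y$, and let $\varphi=\min(1,\operatorname{dist}(\cdot,\partial Y)/h)$. Integrating by parts,
\[
\Big|\int_Yw\Big|=\Big|\int_Yw(1-\varphi)-\int_YW\varphi'\Big|\le\int_{Y^*}\big(|w|+h^{-1}|W|\big).
\]
Let $Y$ run over the intervals $y_Z(Y'\cap T^kZ)$, where $Z\in\mathcal F$ has order $k$ and $Y'$ is dyadic of length $\delta$. They are disjoint and there are at most $\kappa R/\delta$ of them, so $\bigcup Y^*$ has measure at most $2\kappa/t$. By the Cauchy--Schwarz inequality,
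\[
\norm{D_iSw}_1\le2\norm{\E_iSw}_1\le2\sum_Y\Big|\int_Yw\Big|\le2(2\kappa/t)^{1/2}\cE .
\]
This proves \eqref{L1} for $t\ge1/\lambda$, which includes the case $i=0$.

\emph{Small scales.} Let $t<1/\lambda$ and fix $Z\in\mathcal F$ of order $k$. The function $g=1/|(T^k)'|$ satisfies $g\le1/R$ and $|g'|\le C$ on $Z$. The dyadic intervals of length $\delta$ contained in $\overline{T^kZ}$ therefore contribute to $\norm{(I-\E_i)L_Zw}_1$ at most
\[
\delta\Var_Z(wg)\le\delta R^{-1}\Var_Zw+C\delta\int_Z|w| .
\]
At most two other dyadic intervals meet $T^kZ$. They contribute at most $2\int|w|$ over a subset of $Z$ of measure at most $2\delta/R$. As $Z$ varies, these subsets have total measure at most $2\kappa\delta$. Since $\delta\le\lambda t$, we obtain
\[
\norm{(I-\E_i)Sw}_1\le t\,h\Var w+C\delta\norm w_1+2(2\kappa\delta)^{1/2}\norm w_2\le Ct^{1/2}\cE .
\]
The same computation applies to $\E_{i-1}$, with $2\delta$ and $2t$. Subtracting gives \eqref{L1}.
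\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Let $j_*$ be the least integer with $R_*:=\lambda^{j_*}\ge1/h$. Put
\[
F_j=\sum_{Z\in\mathcal G_j}L_Zw,\qquad F=\sum_{j<j_*}F_j,\qquad f=\sum_{Z\in\mathcal F_{R_*}}L_Zw .
\]
Telescoping along the tree gives $(I-L)F=w-f$. Hence $f\in BV_0$ and
\begin{equation}\label{split}
(I-L)^{-1}w=F-u\int F+(I-L)^{-1}f .
\end{equation}
By Lemma \ref{lem:count}(1), Lemma \ref{lem:scale} applies with $\kappa=C$ to $\mathcal G_j$, with $R=\lambda^j$, and to $\mathcal F_{R_*}$, with $R=R_*$. Write again $\cE=\cE_{h,q}(w)$.

Let $a_{ij}=\min(t_{ij},1/t_{ij})^\beta$, where $t_{ij}=2^{-i}/(\lambda^jh)$. The row and column sums of $(a_{ij})$ are bounded by $C$. Burkholder's inequality \cite{Bu} states that $\norm F_p\le(p-1)\norm{(\sum_i|D_iF|^2)^{1/2}}_p$ for $2\le p<\infty$. With the triangle inequality in $L^{p/2}$, it gives
\[
\norm F_p^2\le C\sum_i\norm{D_iF}_p^2\le C\cE^2\sum_i\Big(\sum_{j<j_*}a_{ij}\Big)^2\le C\cE^2\sum_{j<j_*}\sum_ia_{ij}\le Cj_*\cE^2 .
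\]
As $u\le1+B$, the first two terms of \eqref{split} have norm at most $C\sqrt{\log(1/h)}\,\cE$.

For the last term, we have $\norm{D_if}_p\le C2^{-\beta i}\cE$ and $\Var(D_if)\le2^{i+1}\norm{D_if}_1$. We use Lemma \ref{lem:log} with $\tau=2^{-i}$. It shows first that $(I-L)^{-1}(f-\E_if)\to0$ in $L^1$, and then that
\[
\norm{(I-L)^{-1}f}_p\le\sum_{i\ge1}\norm{(I-L)^{-1}D_if}_p\le C\cE\sum_{i\ge1}(i+\Gamma)2^{-\beta i}\le C(1+\Gamma)\cE .
\]
This proves the first claim. The second follows from $(I-L)(u-v)=Lv-v$.
\end{proof}

\section{Estimating the resolvent on a coarse grid}\label{sec:coarse}

We now bound $\Gamma$ by a computation which does not depend on the fine grid. The argument follows \cite{GNS,GMNP}; related resolvent bounds are in \cite{Ni,LNG}. To avoid assuming mixing we use $\bar L=(I+L)/2$. By the binomial formula, $\bar L$ satisfies \eqref{LY} with $\bar\alpha=(1+\alpha)/2$ in place of $\alpha$. Its powers have norm at most $A+B$ on $BV_0$.

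For $k\ge2$ let $\Pi$ be the Ulam projection, that is, averaging on cells, for the uniform grid with $k^2$ cells. Let
\[
\gamma_k=\max_a\norm{(\Pi\bar L)^k(1_{[0,a]}-a)}_1+(A+B)\frac{k+1}{k^2},
\]
where $a$ runs over the interior nodes. This number is computed from the coarse Ulam matrix.

\begin{lemma}\label{lem:coarse}
The inequality $A(A+B)\bar\alpha^k+B\gamma_k\le1/2$ holds for all large $k$. If it holds for $k=k_0$, then
\begin{equation}\label{gap}
\norm{\bar L^j}_{BV_0\to BV_0}\le(A+B)\,2^{-\lfloor j/(2k_0)\rfloor},\qquad\Gamma\le2k_0(A+B).
\end{equation}
\end{lemma}

\begin{proof}
For $f\in BV_0$,
\[
\bar L^kf-(\Pi\bar L)^k\Pi f=\sum_{j=0}^k(\Pi\bar L)^{k-j}(I-\Pi)\bar L^jf ,
\]
and the right side has $L^1$ norm at most $(A+B)(k+1)k^{-2}\Var f$. The spectrum of $L|_{BV_0}$ lies in the closed unit disc and misses $1$, so $\bar L|_{BV_0}$ has spectral radius less than $1$. Taking $f=1_{[0,a]}-a$, we see that $\gamma_k\to0$.

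For general $f\in BV_0$, the function $\Pi f$ is a combination of the functions $1_{[0,a]}-a$ whose coefficients have absolute sum $\Var(\Pi f)\le\Var f$. Hence $\norm{\bar L^kf}_1\le\gamma_k\Var f$. Applying the Lasota--Yorke inequality to $\bar L^{k_0}f$ gives $\Var(\bar L^{2k_0}f)\le\frac12\Var f$. Both claims in \eqref{gap} follow, because $(I-L)^{-1}=\frac12\sum_j\bar L^j$ on $BV_0$.
\end{proof}

We find $k_0$ by trying $k=2,3,\dots$ in turn. From now on $C$ may also depend on $k_0$. It remains computable, so the upper bounds below are certified.

\section{The Ulam projection on an adapted grid}\label{sec:ulam}

Let $n\ge3$, $h=1/n$ and $K=\lceil\log n/\log\lambda\rceil$, so that $K\ge m_0$. The \textbf{adapted grid} has nodes $\{j/n\}_{j=0}^n\cup\cC_K$. For a full-branch map $\cC_K=\{0,1\}$ and the grid is uniform. Let $P$ be the Ulam projection on this grid and $Q=PL$. The matrix of $Q$ is obtained from $O(n)$ evaluations. In this section $C$ may also depend on the least distance $\delta_1$ between distinct points of $\cC_{m_0}$.

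\begin{theorem}\label{thm:ulam}
Every probability density $u_h$ with $Qu_h=u_h$ satisfies
\[
\norm{u-u_h}_p\le C\frac{\sqrt{\log n}}n\quad(1\le p<\infty),\qquad\norm{u-u_h}_\infty\le C\frac{\log n}n .
\]
\end{theorem}

We first record what the added nodes achieve.

\begin{lemma}\label{lem:ulam}
We have $\norm{u-Pu}_\infty\le Ch$, and $\Var(Q^kf)\le C(\alpha^k\Var f+\norm f_1)$ for all $k\ge0$ and $f\in BV$.
\end{lemma}

\begin{proof}
An open cell $Y$ is contained in $T^KZ$ or disjoint from it, for each cylinder $Z$ of order $K$. From $u=L^Ku$ and \eqref{dist} we get
$\Var_Yu\le\lambda^{-K}\Var u+C\int_Yu\le Ch$. This proves the first claim.

Let $\Var_jf$ be the sum of the variations of $f$ on the components of $[0,1]\setminus\cC_j$. The definition of $\cC_{j+1}$ removes all boundary terms from the usual computation, and so
\[
\Var_{j+1}(Lf)\le\lambda^{-1}\Var_jf+C\norm f_1 .
\]
For $j\le m_0$ the points of $\cC_j$ are nodes, hence $\Var_j(Pf)\le\Var_jf$. On a component $Y$, the absolute values of $f$ at the two ends add up to at most $\Var_Yf+2|Y|^{-1}\int_Y|f|$. Thus $\Var f\le2\Var_jf+2\norm f_1/\delta_1$. Together these give $\Var(Q^jf)\le2\lambda^{-j}\Var f+C\norm f_1$ for $j\le m_0$. We conclude by iterating, since $2\lambda^{-m_0}=\alpha^{m_0}$.
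\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ulam}]
By Lemma \ref{lem:ulam}, $\Var u_h\le C$ and $Q^k1\le C$. So the powers of the positive operator $Q$ are uniformly bounded on $L^\infty$. Put
\[
e=u-u_h,\qquad z=u-Pu,\qquad w=Lu_h-u_h=(I-P)Lu_h .
\]
Then $\Var w\le C$ and $\norm w_1\le Ch$, and Lemma \ref{lem:log} gives $\norm e_1\le Ch\log n$.

Let $k_1$ be the least integer with $\alpha^{k_1}\le h$. Iterating $e=z+Qe$, we have
\[
e=\sum_{k<k_1}Q^kz+Q^{k_1}e .
\]
All terms lie in $BV_0$, and by Lemma \ref{lem:ulam}
\[
\norm{Q^kz}_\infty\le Ch,\quad\Var(Q^kz)\le C\alpha^k\quad(k<k_1),\qquad\Var(Q^{k_1}e)\le Ch\log n .
\]
This proves the $L^\infty$ bound.

Next fix a finite $q>\max(p,2)$. For $f\in BV_0$, interpolation between $L^\infty$ and $L^1$ gives
$\norm{(I-P)Lf}_q\le C\norm f_\infty^{1-1/q}(h\Var f)^{1/q}$. Since $w=z-(I-P)Le$,
\[
\norm w_q\le Ch+Ch\sum_k\alpha^{k/q}+Ch^{1+1/q}\log n\le Ch .
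\]
The primitive $W$ vanishes at every node, so $\norm W_2\le h\norm w_2$. Hence $\cE_{h,q}(w)\le Ch$, and Theorem \ref{thm:res} applies.
\end{proof}

\begin{remark}
An inexact eigenvector $v$ with $\int v=1$ can be certified as well. Write $Lv-v=(I-P)Lv+(Qv-v)$, and apply Theorem \ref{thm:res} to the first term and Lemma \ref{lem:log} to the second.
\end{remark}

\section{The piecewise polynomial projection}\label{sec:poly}

In this section we reach the order $\omega_p(n)$ for every $r$, at linear cost. The projection is a variant of the measure-preserving one of Aston and Junge \cite{AJ}. The iteration follows the pattern of full multigrid \cite{Br}.

\subsection{The projection and its constants}
Let $\cX_k$ be the space of functions which are Lipschitz on each component of $[0,1]\setminus\cC_k$. Then $L\cX_k\subset\cX_{k+1}$. We use the seminorm $[f]=\Var f+\norm{f'}_\infty$, where $f'$ is the almost everywhere derivative. For $h_\ell=2^{-\ell}$ and $w\in\cX_k\cap BV_0$, put
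\[
\cE_\ell(w)=\norm w_\infty+h_\ell[w]+h_\ell^{-1}\norm W_\infty .
\]
For $\ell\ge1$ this dominates $\cE_{h_\ell,\infty}(w)$.

Given an integer $K$, the grid of level $\ell\ge0$ has nodes $\{jh_\ell\}_j\cup\cC_K$. On each cell, let $P_\ell f$ be the polynomial of degree at most $r+1$ which has the same one-sided limits as $f$ at the two ends, and the same integrals on the $r$ equal subintervals. This is Hermite interpolation of a primitive of $f$, so $P_\ell$ is a well defined projection. The ranges increase with $\ell$. We set $P_{-1}=0$.

\begin{lemma}\label{lem:proj}
Let $f\in\cX_k$ with $k\le K$, and $\ell\ge0$. Then $P_\ell f\in\cX_k$ and $\int P_\ell f=\int f$. Moreover, with $C_1\ge1$ depending only on $r$:
\begin{enumerate}
\item $[P_\ell f]\le C_1[f]$;
\item $\cE_\ell(f-P_{\ell-j}f)\le C_14^jh_\ell[f]$ for $0\le j\le\ell$, and also for $j=\ell+1$ if $\int f=0$;
\item $\cE_\ell(f-P_\ell f)\le C_1h_\ell^r\norm{f^{(r)}}_\infty$ if $f$ is $C^r$ on each cell.
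\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=f-P_\ell f$. Constants are reproduced, so by scaling $\sup|g'|\le C\sup|f'|$ on each cell, with $C=C(r)$ whatever the length of the cell. If $f$ is $C^r$ there, subtracting a Taylor polynomial gives $\sup|g'|\le Ch_\ell^{r-1}\sup|f^{(r)}|$. Both $g$ and its primitive vanish at every node, from both sides. Hence $g$ is Lipschitz on $[0,1]$ and
\[
[g]\le2\norm{g'}_\infty,\qquad\norm g_\infty\le h_\ell\norm{g'}_\infty,\qquad\Big|\int_0^xg\Big|\le h_\ell^2\norm{g'}_\infty .
\]
These bounds, at the levels $\ell$ and $\ell-j$, give all the claims except the case $j=\ell+1$. That case follows from $\cE_\ell(f)\le3h_\ell^{-1}[f]=3\cdot4^\ell h_\ell[f]$.
\end{proof}

\begin{lemma}\label{lem:M}
Let $\theta=2^{-r}/(10C_1^2)$. One can compute $m$ such that $M=\bar L^m$ satisfies $[Mf]\le\theta[f]$ for all $k$ and all $f\in\cX_k\cap BV_0$.
\end{lemma}

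\begin{proof}
By \eqref{dist} and $L^j1\le1+B$, we have $\norm{(L^jf)'}_\infty\le C(\lambda^{-j}\norm{f'}_\infty+\norm f_\infty)$. Since $1/\lambda<\alpha$, the binomial formula gives $\norm{(\bar L^jf)'}_\infty\le C(\bar\alpha^j\norm{f'}_\infty+\Var f)$. Using this twice, together with \eqref{gap}, we find $[\bar L^{2j}f]\le C(\bar\alpha^j+2^{-j/(2k_0)})[f]$. Take $m=2j$ with $j$ large.
\end{proof}

\subsection{The algorithm}
Let $n=2^s$, $s\ge1$. Compute $k_0$ and $m$, which do not depend on $n$, and take $K=m(s+1)^2$. Start from $v_0=1$. For $\ell=1,\dots,s$ compute
\begin{equation}\label{alg}
z_0=P_\ell Mv_{\ell-1}-v_{\ell-1},\quad z_j=P_{\ell-j}Mz_{j-1}\ \ (1\le j\le\ell),\quad v_\ell=v_{\ell-1}+\sum_{j=0}^\ell z_j .
\end{equation}

\begin{theorem}\label{thm:alg}
The function $v_s$ is computed with $O(n)$ evaluations and operations, and $\norm{u-v_s}_p\le C\omega_p(n)$ for each $1\le p\le\infty$.
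\end{theorem}

\begin{proof}
\emph{The residual.} We have $\int v_\ell=1$ and $\int z_j=0$. Each function below involves at most $(s+1)^2$ applications of $M$, so it lies in $\cX_K$. Let $w_\ell=Mv_\ell-v_\ell$. From \eqref{alg},
\begin{equation}\label{wl}
w_\ell=(I-P_\ell)Mv_{\ell-1}+\sum_{j=1}^{\ell+1}(I-P_{\ell-j})Mz_{j-1}.
\end{equation}
Since $z_0=P_\ell w_{\ell-1}$, Lemmas \ref{lem:proj} and \ref{lem:M} give $[Mz_{j-1}]\le(C_1\theta)^j[w_{\ell-1}]$. The sum in \eqref{wl} therefore contributes to $\cE_\ell(w_\ell)$ at most
\[
C_1h_\ell[w_{\ell-1}]\sum_{j\ge1}(4C_1\theta)^j\le8C_1^2\theta h_\ell[w_{\ell-1}].
\]

To treat the first term we compare $v_{\ell-1}$ with $u^\flat=M^s1$. By \eqref{dist}, $L^j1$ is $C^r$ off $\cC_j$, and $|(L^j1)^{(r)}|\le CL^j1\le C$. The function $Mu^\flat$ is a convex combination of such functions with $j\le K$, so $\cE_\ell((I-P_\ell)Mu^\flat)\le Ch_\ell^r$. Also $[Mu^\flat-u^\flat]\le\theta^s[M1-1]\le Ch_s^r$. Since $[f]\le2[f-Mf]$ when $\int f=0$, we get $[v_{\ell-1}-u^\flat]\le2[w_{\ell-1}]+Ch_s^r$. Hence
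\[
\cE_\ell\big((I-P_\ell)Mv_{\ell-1}\big)\le Ch_\ell^r+2C_1\theta h_\ell[w_{\ell-1}].
\]
Adding the two bounds,
\[
\cE_\ell(w_\ell)\le Ch_\ell^r+10C_1^2\theta h_\ell[w_{\ell-1}]\le Ch_\ell^r+2^{-r-1}\cE_{\ell-1}(w_{\ell-1}).
\]
As $\cE_0(w_0)\le C$, induction gives $\cE_s(w_s)\le Cn^{-r}$.

\emph{The error.} Theorem \ref{thm:res}, or Lemma \ref{lem:log} if $p=\infty$, gives $\norm{(I-L)^{-1}w_s}_p\le C\omega_p(n)$. Write $I-M=(I-L)\pi(L)$, where
\[
\pi(\zeta)=\frac{1-((1+\zeta)/2)^m}{1-\zeta}.
\]
Then $\pi(L)(u-v_s)=(I-L)^{-1}w_s$. The polynomial $\pi$ has no zero in the closed unit disc, so the Taylor coefficients of $1/\pi$ are absolutely summable. The powers of $L$ are bounded by $1+B$ on $L^p$. So $\pi(L)^{-1}$ has norm at most $C$ on $L^p$, and the error bound follows.

\emph{The cost.} Each step computes $P_jMf$, with $f$ a piecewise polynomial of level at most $j+1$. This requires the one-sided limits of $L_Zf$ at the nodes and its integrals on the subcells, for the boundedly many cylinders $Z$ of order at most $m$. For each $Z$ we pull back the endpoints of the subcells by the monotone map $y_Z$ and merge this ordered list with the grid of $f$. We then evaluate $y_Z'$, $f$ and a primitive of $f$. This costs $O(2^j+K)$, and no quadrature is needed. Adding the $z_j$ from the coarsest to the finest, level $\ell$ costs $O(2^\ell+\ell K)$. The total is $O(2^s+s^2K)=O(n)$.
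\end{proof}

\section{The certified error cannot be made smaller}\label{sec:lower}

In this section $T$ is any fixed map satisfying Assumptions \ref{ass}. The constants $c,C>0$ may depend on $T$, but not on $n$ or on the sampled points.

\begin{theorem}\label{thm:lower}
Let $1\le p\le\infty$ and let $n$ be large. For every set $\Sigma$ of at most $n$ points there is a map $\tilde T$ which satisfies Assumptions \ref{ass}, coincides with $T$ near $\Sigma$ and near the $c_i$, and has an invariant density $\tilde u$ with $\norm{\tilde u-u}_p\ge c\,\omega_p(n)$.
\end{theorem}

Theorem \ref{main}(2) follows by the adversary argument of information-based complexity \cite{TWW}. Let $\Sigma$ be the set of points sampled by an algorithm run on $T$. The algorithm gives the same output on $\tilde T$, so the bound it returns is at least $\frac12\norm{\tilde u-u}_p$.

It is enough to treat $p=1$ and $p=\infty$. We shall hide between the sampled points $n$ small bumps, all of which the dynamics carries onto one fixed profile.

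\subsection{The profile}
Let $U$ be a cylinder of order $m_0$. By a \emph{chain} we mean maps $y_0=\mathrm{id},y_1,\dots,y_a$ on $U$, where $y_s$ is an inverse branch of $T^s$ and $T\circ y_s=y_{s-1}$. Given a smooth function $\xi$ with compact support in an interval $V\subset U$, put $\chi=\xi'$ and
\[
V_s=y_s(V),\qquad f_s=(\chi\circ T^s)\,|(T^s)'|\,1_{V_s}.
\]
Then $f_0=\chi$, $Lf_s=f_{s-1}$, $\int f_s=0$ and $\norm{f_s}_1=\norm\chi_1$. In particular
\begin{equation}\label{chain}
(I-L)^{-1}f_a=\sum_{s=1}^af_s+(I-L)^{-1}\chi .
\end{equation}

\begin{lemma}\label{lem:bump}
One can choose $V$ and $\xi\ne0$ so that, for every chain of any length $a\ge0$,
\[
\int\chi\,(I-L)^{-1}f_a\ge\frac12\int\chi^2,\qquad\Big\|\sum_{s=1}^af_s\Big\|_1\ge\frac a2\norm\chi_1 .
\]
\end{lemma}

\begin{proof}
Fix a nonzero $\xi_0\in C_c^\infty(-1,1)$ and a large integer $s_0$. Choose $x_0\in U$ inside a cylinder of order $s_0$, with $T^sx_0\ne x_0$ for $1\le s\le s_0$; this excludes finitely many points. For small $\rho$, the interval $V=(x_0-\rho,x_0+\rho)$ lies in $U$ and is disjoint from $T^sV$ for $1\le s\le s_0$. Let $\xi(x)=\rho\,\xi_0((x-x_0)/\rho)$, so that $\int\chi^2=\rho\int(\xi_0')^2$. In this proof $C$ does not depend on $s_0$ or $\rho$.

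For $1\le s\le s_0$ we have $\int\chi f_s=\int\chi L^s\chi=0$. For $s>s_0$,
\[
\Big|\int\chi f_s\Big|=\Big|\int_V\xi\,(\chi\circ y_s)'\Big|\le C\rho\lambda^{-s}.
\]
By \eqref{LY}, we also have $|\int\chi\,(I-L)^{-1}L^{s_0}\chi|\le\norm\chi_1\Gamma\Var(L^{s_0}\chi)\le C\rho(\alpha^{s_0}+\rho)$. With \eqref{chain}, this gives the first inequality when $s_0$ is large and $\rho$ is small.

The intervals $V_s$ and $V_{s'}$ are disjoint if $0<s'-s\le s_0$, and $|V_{s'}|\le\lambda^{s-s'}|V_s|$ for $s'>s$. So the disjoint sets $E_s=V_s\setminus\bigcup_{s'>s}V_{s'}$ miss at most a fraction $C\lambda^{-s_0}$ of $V_s$. By \eqref{dist}, $\norm{f_s}_\infty\le C\norm\chi_1/|V_s|$. For large $s_0$ we thus have $\int_{E_s^c}|f_s|\le\frac14\norm\chi_1$, and
\[
\Big\|\sum_{s=1}^af_s\Big\|_1\ge\sum_{s=1}^a\Big(\int_{E_s}|f_s|-\int_{E_s^c}|f_s|\Big)\ge\frac a2\norm\chi_1.\qedhere
\]
\end{proof}

We fix such a profile for each of the finitely many $U$.

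\subsection{The perturbation}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: construction.} Since $u\in BV$, there is an interval $I_0$ on which $u\ge c$. Apply Lemma \ref{lem:count}(2) with $h=c_*/(2n)$. It gives at least $2n$ disjoint cylinders $J$, and we keep $n$ of them which contain no point of $\Sigma$. They satisfy $|J|\le Ch$ and $k_J\ge c\log n$. The average $u_J$ of $u$ on $J$ lies between $c$ and $C$.

Each $J$ defines a chain with $y_s(U)=T^{k_J-s}J$, and hence functions $f_{J,s}$ and intervals $V_{J,s}$. For signs $\sigma_J=\pm1$ and a small $\eta>0$, let
\[
X(x)=\eta h^{r+1}\sum_J\sigma_J\int_0^xf_{J,k_J},\qquad G=\mathrm{id}+X,\qquad\tilde T=T\circ G^{-1}.
\]
The function $X$ has compact support in $\bigcup J$, and $X=\pm\eta h^{r+1}\xi\circ T^{k_J}$ on $J$. By \eqref{dist},
\begin{equation}\label{X}
\norm{X^{(j)}}_\infty\le C\eta h^{r+1-j}\qquad(0\le j\le r+1).
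\end{equation}
The inequalities in Assumption \ref{ass}(1) are strict. So we can fix $\eta$, independent of $n$, $\Sigma$ and the signs, such that $G$ is a diffeomorphism and $\tilde T$ satisfies them. The map $G$ preserves every cylinder of order at most $m_0$. Hence $\tilde T$ has the same cylinders of order $m_0$ as $T$, and its transfer operator $\tilde L$ satisfies \eqref{LY}.

\emph{Step 2: linearization.} We have $\tilde L=L(I+\mathcal K)$, where $\mathcal Kf=(f\circ G)G'-f\in BV_0$. By \eqref{X},
\[
\norm{\mathcal Kf-fX'}_1\le Ch^{r+1}\Var f,\qquad\Var(\mathcal Kf)\le C(\Var f+\norm f_1).
\]
If $\tilde Lf=f$, then $\Var f\le B\norm f_1$ and $f-u\int f=(I-L)^{-1}L\mathcal Kf$. Lemma \ref{lem:log} with $\tau=h^{r+1}$ gives
\[
\Big\|f-u\int f\Big\|_1\le Ch^r\log n\,\norm f_1 .
\]
For large $n$ this excludes nonzero fixed points of zero integral. So $\tilde u$ is unique, and $\norm{\tilde u-u}_1\le Ch^r\log n$.

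Let $w=\sum_Ju_JX'1_J$. Its primitive equals $u_JX$ on $J$ and vanishes elsewhere, so $\cE_{h,\infty}(w)\le Ch^r$. Moreover
\[
\norm{\mathcal K\tilde u-w}_1\le Ch^{r+1}+\norm{X'}_\infty\big(\norm{\tilde u-u}_1+Ch\Var u\big)\le Ch^{r+1}\log n ,
\]
and $\Var(\mathcal K\tilde u-w)\le C$. Using Lemma \ref{lem:log} again,
\begin{equation}\label{lin}
\norm{\tilde u-u-F}_1\le Ch^{r+1}\log^2n,
\end{equation}
where
\[
F=(I-L)^{-1}Lw=\eta h^{r+1}\sum_J\sigma_Ju_J\Phi_J,\qquad\Phi_J=(I-L)^{-1}f_{J,k_J-1}.
\]

\emph{Step 3: the case $p=1$.} Take all $\sigma_J=1$ and let $k=\min_Jk_J\ge c\log n$. For $0\le i<k$ we have $L^i\Phi_J=(I-L)^{-1}f_{J,k_J-1-i}$. So $\int\chi L^iF\ge ch^r$ by Lemma \ref{lem:bump}. Put $\psi=\chi-\int\chi u$ and $\Psi=\sum_{i<k}\psi\circ T^i$. Since $\int F=0$, we get $\int F\Psi\ge ch^rk$.

We claim that $\norm\Psi_2^2\le Ck$. The functions $g_i=\psi L^i1-u\int\psi L^i1$ are bounded in $BV_0$. Because $\int\psi u=0$,
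\[
\sum_{i<j<k}\int(\psi\circ T^i)(\psi\circ T^j)=\int\psi\,(L-L^{k-i})(I-L)^{-1}g_i
\]
for each fixed $i$, and this is bounded by $C$. The claim follows by summing over $i$.

Hence $\norm F_2\ge ch^r\sqrt{\log n}$. On the other hand, Theorem \ref{thm:res} gives $\norm F_4\le Ch^r\sqrt{\log n}$. H\"older's inequality $\norm F_2^3\le\norm F_1\norm F_4^2$ now gives $\norm F_1\ge ch^r\sqrt{\log n}$, and we conclude by \eqref{lin}.

\emph{Step 4: the case $p=\infty$.} Extend all functions by zero to $\mathbb R$. Let $\tau=\sqrt h$ and $\mathcal Af(x)=\tau^{-1}\int_{x-\tau}^xf$. By \eqref{dist}, $f_{J,s}$ has variation at most $C/|V_{J,s}|$, and its primitive has $L^1$ norm at most $C|V_{J,s}|$. Therefore
\[
\norm{\mathcal Af_{J,s}-f_{J,s}}_{L^1(\mathbb R)}\le C\tau/|V_{J,s}|,\qquad\norm{\mathcal Af_{J,s}}_{L^1(\mathbb R)}\le C|V_{J,s}|/\tau .
\]
The ratios $|V_{J,s}|/|V_{J,s+1}|$ lie in $[\lambda,\Lambda]$. So the largest $a_J<k_J$ with $|V_{J,a_J}|\ge\tau$ is at least $c\log n$. In \eqref{chain} we use the first bound for $s\le a_J$ and the second for $s>a_J$, and sum two geometric series. With Lemma \ref{lem:bump},
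\[
\norm{\mathcal A\Phi_J}_{L^1(\mathbb R)}\ge\Big\|\sum_{s=1}^{a_J}f_{J,s}\Big\|_1-C\ge c\log n .
\]
The $n$ functions $\mathcal A\Phi_J$ do not depend on the signs and are supported in $[0,2]$. Hence there is a point $x_*$ with $\sum_Ju_J|\mathcal A\Phi_J(x_*)|\ge cn\log n$. Choose $\sigma_J$ to be the sign of $\mathcal A\Phi_J(x_*)$. By \eqref{lin},
\[
\norm{\tilde u-u}_\infty\ge\mathcal A(\tilde u-u)(x_*)\ge ch^r\log n-Ch^{r+1/2}\log^2n .
\]
For large $n$ this is at least $c\,\omega_\infty(n)$.
\end{proof}

\section{Final remarks}\label{sec:final}

The square root in Theorem \ref{thm:res} comes from the geometry of the inverse branches. It cannot be obtained from the axioms of \cite{GMNP} alone, because they cover the Ulam method on grids which are not adapted, where the examples of \cite{BM} apply. Assumption \ref{ass}(1) holds for the first three maps studied numerically in \cite{GMNP}. It fails for the Lorenz map, whose derivative is unbounded, and we prove nothing about that case.

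The lower bound concerns algorithms which know only point values of the map and $C^{r+1}$ bounds on it. Further information, such as analyticity, can lead to faster methods \cite{W}.

Our operation counts are in exact arithmetic, and the $L^\infty$ bounds use the exact positions of the postcritical points. We have not optimized the constants or implemented \eqref{alg}. Theorem \ref{thm:res} holds for any $v$, however it was computed, so it also certifies floating point output once the residual has been enclosed.

\end{document}
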